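\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{A short proof of the Panin--Stavrova--Vavilov theorem
on principal $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panin, Stavrova and Vavilov proved the Grothendieck--Serre conjecture,
with coefficients in an algebra, for isotropic simple simply connected
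group schemes over semi-local rings of smooth varieties over an
infinite field. We give a short proof of their theorem. The required
relative curve is cut out by general quadrics in a scheme of
isomorphisms, so no presentation lemma is needed. Bundles on the affine
line are trivialized by replacing the coefficients of a gluing function
by indeterminates. This moves the group theory to an algebraically
closed field, and removes from the proof both the classification of
bundles on a line over an arbitrary field and the results of
Kneser--Tits type.
\end{abstract}

\section{Introduction}

A group scheme $G$ over a commutative ring $R$ is \emph{semi-simple} if
it is smooth and affine with connected semi-simple geometric fibres. It
is \emph{simple} if, in addition, these fibres have irreducible root
systems, and \emph{simply connected} if they are simply connected. A
simple $G$ is \emph{isotropic} if it has a subgroup $\mathbb G_{m,R}$.
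By a \emph{$G$-bundle} we mean a principal right $G$-bundle for the
\'etale topology. It is smooth and affine over its base, and it is
trivial exactly when it has a section.

The Grothendieck--Serre conjecture predicts that a generically trivial
bundle under a reductive group scheme over a regular local ring is
trivial. Our aim is a new proof of the following version of it with
coefficients. This is the main theorem of Panin, Stavrova and Vavilov
\cite[Thm.~1.1]{PSV}, stated there for Noetherian $A$.

\begin{thm}\label{Main}
Let $X$ be a smooth irreducible affine variety over an infinite field
$k$, let $\OO$ be its semi-local ring at a finite set of closed points,
and let $K=k(X)$. Let $G$ be an isotropic simple simply connected
$\OO$-group scheme. Then for every commutative $k$-algebra $A$ the
kernel of
$$H^1_{\et}(\OO\otimes_kA,G)\to H^1_{\et}(K\otimes_kA,G)$$
is trivial.
\end{thm}

As in \cite{PSV}, it is obtained from a geometric statement and a
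group-theoretic one. They correspond to \cite[Thms.~1.2 and~1.3]{PSV},
the latter of which also allows finite fields. We prove both of them.

\begin{thm}\label{Geometric}
Let $k,\OO,K,A$ be as above, put $B=\OO\otimes_kA$, and let $G$ be any
semi-simple $\OO$-group scheme. Let $E$ be a $G$-bundle over $B$ that
is trivial over $K\otimes_kA$. Then $E$ is the restriction to $t=0$ of
a $G$-bundle over $B[t]$ that is trivial over $B[t]_h$ for some monic
$h\in\OO[t]$.
\end{thm}

\begin{thm}\label{Line}
Let $B$ be a Noetherian algebra over an infinite field $k$, and let $G$
be an isotropic simple simply connected $B$-group scheme. If a
$G$-bundle over $B[t]$ is trivial over $B[t]_h$ for some monic
$h\in B[t]$, then it is the pull-back of a $G$-bundle over $B$.
\end{thm}

We also recover the version for regular rings \cite[Thm.~1.6]{PSV}. The
extension to semi-simple groups is given in Section~\ref{SemiSimple}.

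\begin{thm}\label{Regular}
Let $G$ be an isotropic simple simply connected group scheme over a
regular semi-local domain $R$ with fraction field $K$. Suppose that $R$
contains an infinite field. Then, for every commutative ring $A$, a
$G$-bundle over $R\otimes_\ZZ A$ that is trivial over $K\otimes_\ZZ A$
is trivial.
\end{thm}

The following earlier work is the most relevant.
\par\smallskip
$\bullet$ The reduction to bundles on a line was developed by
Colliot-Th\'el\`ene and Ojanguren \cite{CTO} and Raghunathan \cite{R}
for groups defined over $k$, and by Ojanguren and Panin \cite{OP} and
in \cite{PSV} for non-constant groups.
\par\smallskip
$\bullet$ The conjecture itself was proved for rings containing a field
by Fedorov and Panin \cite{FP}, \cite{P2}. For unramified regular
rings, \v Cesnavi\v cius and Fedorov \cite{CF} treated totally
isotropic groups, and a recent preprint of Liu \cite{L} treats all
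reductive groups.
\par\smallskip
$\bullet$ Theorem~\ref{Main} was extended to finite fields by Panin
\cite{P1} and to totally isotropic reductive groups by Fedorov
\cite{F2}. It fails without the isotropy assumption \cite{F1}.
\par\smallskip
$\bullet$ The simplest earlier proof known to us is that of
\v Cesnavi\v cius \cite{C2}, based on \cite[Thm.~4.2]{CF}; see also
\cite{C1}, \cite{GL} and \cite{PS}.
\par\medskip

These later proofs cover more than Theorem~\ref{Main}. But even in its
setting they use the following four tools, as does \cite{PSV} in some
form.
\begin{itemize}
\item[(A)] A presentation lemma, which fibres a neighbourhood of the
given points of $X$ into curves.
\item[(B)] A finite \'etale cover of the resulting relative curve, over
which $G$ becomes constant.
\item[(C)] The description of $G$-bundles on $\Aff^1_l$ or $\Pro^1_l$
over an arbitrary field $l$; see \cite{RR}, \cite{An}.
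\item[(D)] A theorem of Kneser--Tits type for non-split groups, such as
the Borel--Tits decomposition
$G(l(\!(t)\!))=G(l(\!(t)\!))^+\,G(l[[t]])$; see \cite{Gi}.
\end{itemize}
Our proof uses none of them. In place of (A) and (B) we first make $G$
constant in the tautological way, and only then cut down to a curve, by
one dimension count (Sections~\ref{SectIsom} and~\ref{SectCurve}). In
place of (C) and (D) we observe that the gluing functions of a given
shape form an affine space, in which those producing a trivial bundle
form an open set. It is therefore enough to find one of them over an
algebraically closed field, and this is easy (Sections~\ref{SectField}
and~\ref{SectLine}). We have not found these two arguments in the
literature.

The other ideas are borrowed. Twisting an equivariant compactification
and cutting it by hypersurfaces is the method used for (B) in
\cite[\S7]{OP} and \cite[\S5]{PSV}. Regluing by unipotent elements
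comes from \cite{R} and \cite[\S9]{PSV}, and families of such regluings
occur in work on uniformization \cite{He}, \cite{GPS}.
Lemma~\ref{Open} is a form of \cite[Prop.~3.1]{CF}, and
Lemma~\ref{Patching} is Quillen's patching. We include proofs of both.

Apart from descent, limit arguments and the basic structure theory of
semi-simple groups, the proof of Theorem~\ref{Main} quotes only
Grothendieck's theorem on the existence of schemes of morphisms. The
quoted facts are stated where they are used.

\section{The scheme of isomorphisms}\label{SectIsom}

In this section and the next, $k$, $X$ and $\OO$ are as in
Theorem~\ref{Main}. We put $U=\Spec\OO$ and write $\can:U\to X$ for the
canonical morphism.

\begin{lem}\label{IsomLemma}
Let $G\ne1$ be a semi-simple $X$-group scheme, let $G_U=\can^*G$, and
let $0\neq f\in k[X]$. There are a closed subscheme $Y\subset\Aff^N_U$
and a $k$-morphism $q:Y\to X$ with the following properties.
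\begin{itemize}
\item[\rm(i)] $Y$ is smooth over $U$ of pure relative dimension
$n\ge2$, it contains the zero section $\Delta$, and
$q\circ\Delta=\can$.
\item[\rm(ii)] There is an isomorphism $\Phi:G_U\times_UY\to q^*G$ of
$Y$-group schemes with $\Delta^*\Phi=\id$.
\item[\rm(iii)] The subscheme $Z=\{q^*f=0\}$ of $Y$ equals
$\overline Z\cap\Aff^N_U$ for a closed subscheme
$\overline Z\subset\Pro^N_U$ whose intersection $Z_\infty$ with the
hyperplane at infinity has fibres of dimension at most $n-2$ over $U$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G_0$ be the split $k$-group of the same type as $G$. By
\cite[Exp.~XXIV, \S1]{SGA3}, $H=\Aut(G_0)$ is a smooth affine
$k$-group, and $P=\Isom_X(G_{0,X},G)$ is an $H$-bundle over $X$. So $P$
is a smooth affine $k$-scheme of pure dimension
$n=\dim X+\dim H\ge2$. A finite-dimensional $H$-submodule generating
the algebra $k[P]$ gives an equivariant closed embedding of $P$ into a
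linear representation $V$ of $H$. The subscheme $W=\{f=0\}$ of $P$ is
$H$-stable of dimension at most $n-1$. Hence its schematic closure
$\overline W$ in $\Pro(V\oplus k)$ is $H$-stable, and
$\dim(\overline W\cap\Pro(V))\le n-2$.

Now twist by the $H$-bundle $P_U=P\times_XU$, that is, apply the
operation
$$M\mapsto M'=(P_U\times_kM)/H.$$
By descent, $V'$ is a vector bundle over $U$, and $W'\subset P'\subset V'$
and $\overline W{}'\subset\Pro(V'\oplus\OO)$ are closed subschemes.
\'Etale locally on $U$ this whole configuration is isomorphic to the
product of the original one with $U$. In particular $Y=P'$ is smooth
over $U$ of pure relative dimension $n$.

The rule $(\alpha,\beta)\mapsto\beta\circ\alpha^{-1}$ identifies
$Y=(P_U\times_kP)/H$ with the scheme whose points, with values in a
$k$-algebra, are the triples
$$(u,x,\psi),\qquad u\in U,\quad x\in X,\quad
\psi:G_{\can(u)}\xrightarrow{\ \sim\ }G_x.$$
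Let $q(u,x,\psi)=x$, let $\Phi$ be the universal $\psi$, and let
$\Delta(u)=(u,\can(u),\id)$. Then (ii) holds and $Z=W'$. As $U$ is
semi-local, $V'\cong\Aff^N_U$, and after a translation $\Delta$ is the
zero section. This change of coordinates extends to the projective
completions, so (iii) holds with $\overline Z=\overline W{}'$.
\end{proof}

\section{A relative curve and the proof of Theorem~\ref{Geometric}}
\label{SectCurve}

\begin{prop}\label{Curve}
In the situation of Lemma~\ref{IsomLemma} there are a locally closed
subscheme $C\subset Y$ containing $\Delta(U)$, an \'etale $U$-morphism
$\sigma:C\to\Aff^1_U$ with $\sigma\circ\Delta=0$, and a closed
subscheme $D'\subset\Aff^1_U$ finite over $U$, such that
$\sigma^{-1}(D')$ contains $C\cap Z$ and maps isomorphically onto $D'$.
\end{prop}

\begin{proof}
Choose a $\bar k$-point $u_j$ above each closed point of $U$, and
denote fibres over $u_j$ by a subscript $j$. Let $Q$ be the
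$\bar k$-space of polynomials of degree at most $2$ in $N$ variables
with zero constant term. We claim that a general
$\varphi=(\varphi_1,\dots,\varphi_{n-1})\in Q^{n-1}$ satisfies, for
every $j$, the following two conditions:
\begin{itemize}
\item[(1)] the quadratic parts of the $\varphi_i$ have no common zero
on $Z_{\infty,j}$;
\item[(2)] the differential $d_y\varphi:T_yY_j\to\bar k^{\,n-1}$ is
surjective at each $y\in Y_j(\bar k)$ with $\varphi(y)=0$.
\end{itemize}
The $\varphi$ that violate (1) at a given point form a subspace of
codimension $n-1>\dim Z_{\infty,j}$. For (2), recall that the matrices
of non-maximal rank have codimension $2$ among all $(n-1)\times n$
matrices. Let $y\ne0$, and take a linear form $\mu$ with $\mu(y)\neq0$.
Since $Q$ contains the products of $\mu$ with all polynomials of degree
at most $1$, it maps onto $\OO_{Y_j,y}/\mathfrak m_y^2$. So the
$\varphi$ that violate (2) at $y$ form a set of codimension
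$(n-1)+2>\dim Y_j$. At the single point $y=0$ the space $Q$ maps onto
$\mathfrak m_y/\mathfrak m_y^2$, and the codimension is $2$. In each of
the three cases the variety of pairs (point, violating $\varphi$) has
dimension less than $\dim Q^{n-1}$, which proves the claim. As $k$ is
infinite, we may choose such a $\varphi$ with coefficients in $k$.

Put $C_0=\{\varphi=0\}\subset Y$. It contains $\Delta(U)$. Homogenize
the $\varphi_i$ to quadratic forms and consider their zero scheme in
$\overline Z$. Its part at infinity is proper over $U$ with empty
closed fibres by (1), so it is empty. This zero scheme therefore equals
$C_0\cap Z$. Being both projective and affine over $U$, it is finite.
Hence the closed subscheme
$$D=(C_0\cap Z)\cup\Delta(U)$$
of $C_0$ is finite over $U$.

Choose a linear form $\ell$ with coefficients in $k$ which, for every
$j$, is injective on $D_j(\bar k)$ and is non-zero on the line
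$\ker d_y\varphi$ for each $y\in D_j(\bar k)$. This only asks $\ell$
not to vanish on finitely many non-zero vectors of $\bar k^N$. By the
Jacobian criterion, $(\varphi,\ell):Y\to\Aff^n_U$ is \'etale at the
closed points of $D$, and hence along $D$. By base change, $\ell$
defines an \'etale morphism $\sigma:C_1\to\Aff^1_U$ on an open
neighbourhood $C_1$ of $D$ in $C_0$. Clearly $\sigma\circ\Delta=0$.

Each $D_j\to\Aff^1_{\bar k}$ is finite, injective and unramified, so it
is a closed embedding. By Nakayama's lemma
$\OO[t]\to\Gamma(D,\OO_D)$ is surjective. Thus $\sigma$ identifies $D$
with a closed subscheme $D'\subset\Aff^1_U$. Now $D$ is a section of
the \'etale morphism $\sigma^{-1}(D')\to D'$, so it is open in
$\sigma^{-1}(D')$. We obtain $C$ by removing the closed set
$\sigma^{-1}(D')-D$ from $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Geometric}]
We may suppose that $G\ne1$. Put $T=\Spec A$. After shrinking $X$
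around the given points, $G$ extends to a semi-simple $X$-group scheme,
and $E$ extends to a bundle over $X\times_kT$ that is trivial over
$X_f\times_kT$ for some non-zero $f\in k[X]$. Apply
Lemma~\ref{IsomLemma} and Proposition~\ref{Curve}. Pull the bundle back
to $C\times_kT$ by $q$, and use $\Phi$ to regard the result as a
$G_U$-bundle $F$. Then $\Delta^*F\cong E$, and $F$ has a trivialization
away from the preimage of $D'$.

We glue $F$ to the trivial bundle by the usual Nisnevich patching. In
detail, the \'etale covering $C\sqcup(\Aff^1_U-D')\to\Aff^1_U$ is an
isomorphism over $D'$. So each of its fibre powers is the union of two
open subschemes, the diagonal and the preimage of $\Aff^1_U-D'$. The
same holds after multiplying by $T$. Take $F$ on the first member of
the covering and the trivial bundle on the second. The identity on the
diagonal and the isomorphism that matches the trivializations away from
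$D'$ together form a descent datum.

We get a $G_U$-bundle $\mathcal E$ over $\Aff^1_U\times_kT=\Spec B[t]$
that is trivial away from $D'\times_kT$ and satisfies
$\sigma^*\mathcal E\cong F$. Since $\sigma\circ\Delta=0$, we have
$\mathcal E|_{t=0}\cong E$. Since $D'$ is finite over $U$, some monic
$h\in\OO[t]$ vanishes on it.
\end{proof}

\section{Simple groups over an algebraically closed field}
\label{SectField}

Let $G$ be a semi-simple group scheme over a ring $B$. A cocharacter
$\lambda:\mathbb G_{m,B}\to G$ determines two opposite parabolic
subgroups, whose unipotent radicals we denote by $U^+$ and $U^-$. Their
formation commutes with base change, and as $B$-schemes they are
isomorphic to vector bundles \cite[Exp.~XXVI, 6.1 and~2.5]{SGA3}. Over
an algebraically closed field, choose a maximal torus containing the
image of $\lambda$. Then $U^\pm$ contains the root subgroups $U_\alpha$
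with $\pm\langle\alpha,\lambda\rangle>0$, and it is normalized by those
with $\langle\alpha,\lambda\rangle=0$.

The two facts in the next lemma are classical.

\begin{lem}\label{Field}
Let $G$ be a simple simply connected group over an algebraically closed
field $\Omega$, and let $\lambda$ be a non-trivial cocharacter of $G$.
\begin{itemize}
\item[\rm(a)] $G(\Omega(t))$ is generated by $U^+(\Omega(t))$ and
$U^-(\Omega(t))$.
\item[\rm(b)] A $G$-bundle $E$ over $\Omega[t]$ that is trivial over
$\Omega(t)$ is trivial.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $L=\Omega(t)$ and $\Gamma=\langle U^+(L),U^-(L)\rangle$. Over
any field, the group of points of a split simply connected group is
generated by its root subgroups \cite{St}. Each $U_\alpha(L)$ either
lies in $\Gamma$ or normalizes it, so $\Gamma$ is normal in $G(L)$.
Since the root system is irreducible, the Weyl group orbit of any root
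$\alpha$ spans the space of roots. So it contains a root $\beta$ with
$\langle\beta,\lambda\rangle\ne0$. Thus $U_\alpha(L)$ is conjugate to
$U_\beta(L)\subset\Gamma$, and $\Gamma=G(L)$.

(b) Let $\mathcal B\subset G$ be a Borel subgroup. The proper morphism
$E/\mathcal B\to\Aff^1_\Omega$ has a rational section, hence a section.
So $E$ comes from a $\mathcal B$-bundle. The latter is trivial, because
$\mathcal B$ is an iterated extension of copies of $\mathbb G_m$ and
$\mathbb G_a$, and these groups have no non-trivial bundles over
$\Omega[t]$.
\end{proof}

\section{Bundles on a line and the proof of Theorem~\ref{Line}}
\label{SectLine}

The central statement of this section is Proposition~\ref{Local}. We
first check that triviality on the projective line is an open
condition. Because of the section at infinity, it can be tested at a
geometric point.

\begin{lem}\label{Open}
Let $G$ be a smooth affine group scheme over a Noetherian ring $R$, and
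let $F$ be a $G$-bundle over $\Pro^1_R$ with a section $e$ over
$\infty$. Suppose that $F$ becomes trivial under a homomorphism
$\xi:R\to\Omega$ to a field. Then $F$ is trivial over $\Pro^1_{R_c}$
for some $c\in R$ with $\xi(c)\ne0$.
\end{lem}

\begin{proof}
For an $R$-algebra $S$, let $\Sigma(S)$ be the set of sections of $F$
over $\Pro^1_S$ that equal $e$ at $\infty$. As $G$ is affine,
$G(\Pro^1_S)=G(S)$. Hence $\Sigma(S)$ has one element if $F$ is trivial
over $\Pro^1_S$, and is empty otherwise.

By Grothendieck's theorem \cite[\S4.c]{Gr}, morphisms from a flat
projective $R$-scheme to a quasi-projective one are represented by an
$R$-scheme locally of finite type. The scheme $F$ is quasi-projective,
being affine of finite type over $\Pro^1_R$, and $\Sigma$ is the fibre
of
$$\Mor_R(\Pro^1_R,F)\to\Mor_R(\Pro^1_R,\Pro^1_R)\times_RF$$
over $(\id,e)$. So $\Sigma$ is a scheme, and $\Sigma\to\Spec R$ is a
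monomorphism locally of finite type.

This morphism is formally smooth. Indeed, let $I\subset S$ be an ideal
with $I^2=0$. Since $F$ is smooth, a section over $\Pro^1_{S/I}$ lifts
over $S[t]$ and over $S[t^{-1}]$. The two lifts differ by an element of
$$\Lie(G)\otimes_RI[t,t^{-1}]
=\Lie(G)\otimes_RI[t]+\Lie(G)\otimes_RI[t^{-1}],$$
so they can be corrected to agree. A smooth monomorphism is an open
embedding \cite[17.9.1]{EGA}. Thus $\Sigma$ is an open subscheme of
$\Spec R$ containing the point $\ker\xi$, and the lemma follows.
\end{proof}

\begin{prop}\label{Local}
Let $k$, $B$ and $G$ be as in Theorem~\ref{Line}. Let $E$ be a
$G$-bundle over $B[t]$ with a section $s$ over $B[t]_h$, where $h$ is
monic. Then for every maximal ideal $\mathfrak m\subset B$ there is
$b\in B-\mathfrak m$ such that $E$ is trivial over $B_b[t]$.
\end{prop}

\begin{proof}
Let $U^\pm$ be defined by an embedding
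$\lambda:\mathbb G_{m,B}\to G$. After inverting an element outside
$\mathfrak m$, we may identify both $B$-schemes $U^\pm$ with
$\Aff^r_B$. Let $\Omega$ be an algebraic closure of $B/\mathfrak m$.

\emph{A gluing function over $\Omega$.} By Lemma~\ref{Field}, $E$ has a
section $\tau$ over $\Omega[t]$, and over $\Omega(t)$ we have
$$\tau=s\,\bar u_1\cdots\bar u_m,\qquad
\bar u_i\in U^{\pm}(\Omega(t))=\Omega(t)^r.$$
Write the coordinates of all the $\bar u_i$ as fractions
$\bar p_{ij}/\bar d$, where $\bar p_{ij},\bar d\in\Omega[t]$ and
$\bar d$ is monic.

\emph{A family of gluing functions.} Replace each coefficient of each
$\bar p_{ij}$, and each non-leading coefficient of $\bar d$, by an
indeterminate of its own. This gives a polynomial ring
$R=B[x_1,\dots,x_M]$, polynomials $p_{ij},d\in R[t]$ with $d$ monic,
and a $B$-algebra homomorphism $\xi:R\to\Omega$ that takes $p_{ij}$ to
$\bar p_{ij}$ and $d$ to $\bar d$. Let $u_i\in U^\pm(R[t]_d)$ be the
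point with coordinates $p_{ij}/d$, the sign being the same as for
$\bar u_i$. Then
$$s'=s\,u_1\cdots u_m$$
is a section of $E$ over $R[t]_{hd}$, and $\xi$ takes it to the
restriction of $\tau$.

Since $hd$ is monic, the subscheme $\{hd=0\}$ of $\Aff^1_R$ is closed
in $\Pro^1_R$. Glue the pull-back of $E$ to $\Aff^1_R$ with the trivial
bundle over $\Pro^1_R-\{hd=0\}$, by identifying $s'$ with the unit
section. We get a $G$-bundle $F$ over $\Pro^1_R$ with a section over
$\infty$. It becomes trivial under $\xi$, because there $\tau$ and the
unit section glue to a global section. By Lemma~\ref{Open} there is
$c\in R$ with $\xi(c)\ne0$ such that $F$ is trivial over
$\Pro^1_{R_c}$. In particular, $E$ is trivial over $R_c[t]$.

\emph{Specialization.} As $\xi(c)\neq0$, the polynomial $c$ is non-zero
modulo $\mathfrak m$. As $k$ is infinite, there is $a\in k^M$ such that
$b=c(a)$ is not in $\mathfrak m$. The substitution $x\mapsto a$ is a
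$B$-algebra homomorphism $R_c\to B_b$. Hence $E$ is trivial over
$B_b[t]$.
\end{proof}

Theorem~\ref{Line} follows at once from Proposition~\ref{Local} and the
next lemma. The lemma is Quillen's patching theorem \cite{Q}, carried
over to principal bundles in \cite{Mo}. We give the standard argument,
arranged as in the work of Vaserstein and Suslin (see \cite{La}).

\begin{lem}\label{Patching}
Let $G$ be a smooth affine group scheme over a ring $B$, and let $E$ be
a $G$-bundle over $B[t]$. Suppose that the elements $b\in B$ for which
$E$ is trivial over $B_b[t]$ generate the unit ideal. Then $E$ is
isomorphic to the pull-back of $E|_{t=0}$.
\end{lem}

\begin{proof}
For $p\in B[t,y]$ let $E(p)$ be the bundle over $B[t,y]$ obtained by
the substitution $t\mapsto p$. The set
$$J=\{b\in B:\ E(t+by)\cong E(t)\}$$
is an ideal, as the substitutions $t\mapsto t+b'y$ and $y\mapsto b'y$
show. We prove that if $E$ is trivial over $B_b[t]$, then $J$ contains
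a power of $b$. It follows that $1\in J$, and setting $t=0$ in
$E(t+y)\cong E(t)$ gives the lemma.

Put $S=B[t]$. The scheme $\Isom(E(t),E(t+y))$ is affine and finitely
presented over $S[y]$. Present it by finitely many equations
$F_i(y,z)=0$ with coefficients in $S$, where $z=(z_1,\dots,z_m)$.
Translate $z$ by a vector of $S^m$ so that the identity isomorphism at
$y=0$ is the point $z=0$. Then $F_i(0,0)=0$.

A section $s$ of $E$ over $B_b[t]$ gives the isomorphism
$s(t)\mapsto s(t+y)$, which is the identity at $y=0$. It corresponds to
a solution $z(y)\in yS_b[y]^m$. For large $\mu$, the vector
$z(b^\mu y)$ is the image of some $w(y)\in yS[y]^m$. The polynomials
$F_i(b^\mu y,w(y))\in S[y]$ have zero constant terms, and their
coefficients are killed by some power $b^\nu$. So they become zero
under $y\mapsto b^\nu y$. Thus $w(b^\nu y)$ is an isomorphism
$E(t)\to E(t+b^{\mu+\nu}y)$, and $b^{\mu+\nu}\in J$.
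\end{proof}

\section{Proofs of Theorems~\ref{Main} and~\ref{Regular}}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $E$ be a bundle in the kernel. Both $E$ and its section over
$K\otimes_kA$ come from a finitely generated subalgebra of $A$. So we
may assume that $B=\OO\otimes_kA$ is Noetherian. Theorem~\ref{Geometric}
gives a bundle $\mathcal E$ over $B[t]$ and a monic $h\in\OO[t]$. Since
$k$ is infinite and $\OO$ is semi-local, $h(a)\in\OO^\times$ for some
$a\in k$. Then $\mathcal E|_{t=a}$ is trivial. By Theorem~\ref{Line},
$E\cong\mathcal E|_{t=0}\cong\mathcal E|_{t=a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Regular}]
Let $k\subset R$ be an infinite field and $k_0$ its prime field. The
given bundle $E$ has a section over $R_f\otimes_\ZZ A$ for some
$f\neq0$. By Popescu's theorem \cite{Po}, a regular ring containing a
perfect field is a filtered colimit of smooth algebras over that field.
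Hence $G$, its subgroup $\mathbb G_m$, the element $f$, the bundle $E$
and its section all come from a smooth $k_0$-algebra $R_0$ mapping to
$R$.

Let $X$ be the connected component of $\Spec(R_0\otimes_{k_0}k)$ to
which $\Spec R$ maps. It is a smooth irreducible affine $k$-variety,
and $f$ is non-zero on it. For each closed point of $\Spec R$, choose a
closed point of $X$ in the closure of its image. Then $k[X]\to R$
factors through the semi-local ring $\OO$ of the chosen points. By
Theorem~\ref{Main} for the $k$-algebra $k\otimes_\ZZ A$, the bundle is
already trivial over $\OO\otimes_\ZZ A$.
\end{proof}

\section{Semi-simple case}\label{SemiSimple}

Simplicity and isotropy were needed only for Lemma~\ref{Field}(a), to
find in every Weyl group orbit a root that is not orthogonal to
$\lambda$. Therefore Theorems~\ref{Main}, \ref{Line} and~\ref{Regular}
hold, with the same proofs, for every semi-simple simply connected $G$
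with a cocharacter that projects non-trivially to each simple factor of
each geometric fibre.

This includes the groups of \cite[\S11]{PSV}. They are the products of
Weil restrictions $\mathrm R_{R'/R}(G')$, where $R'$ is finite \'etale
over the base ring $R$ and $G'$ is isotropic, simple and simply
connected. On such a factor one takes the cocharacter
$$\mathbb G_{m,R}\to\mathrm R_{R'/R}(\mathbb G_{m,R'})
\to\mathrm R_{R'/R}(G').$$

\end{document}
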